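# Stabilization of two-mode entangled cat states at the limit set by photon loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A beam of identical, undetected three-level atoms is shown to hold two modes of a lossy resonator close to an entangled cat state, irrespective of the initial field. For a cat with $\bar n$ photons, dipole coupling $g$ and field decay rate $\kappa$, the performance is governed by $\lambda=2\kappa\bar n^{3/2}/g$. For large cats and to leading order in small $\lambda$, the time-averaged infidelity of the beam is at most $5.48\,\lambda^{2/3}$. No reservoir with the same coupling, even one assisted by feedback, goes below $3\lambda^{2/3}$. The highest fidelity attainable at a single instant tends to $(1+e^{-4\lambda/3})/2$. The largest cat that can be prepared or stabilized therefore contains of order $(g/\kappa)^{2/3}$ photons.

## I. Introduction

In quantum reservoir engineering a system is coupled to an environment designed so that a chosen state attracts the dynamics [1,2]. Such an environment can both prepare the state and repair it. A well-known example is two-photon dissipation, which confines an oscillator to the span of two coherent states [3]. It does not protect a particular superposition of the two, because each lost photon reverses their relative sign.

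In this article we determine how well a reservoir can protect the two-mode state

$$|\psi_\infty\rangle\propto|\alpha\rangle_A|\alpha\rangle_B+|-\alpha\rangle_A|-\alpha\rangle_B \tag{1}$$

against photon loss. Arenz, Cormick, Vitali and Morigi [4] proposed generating it with an atomic beam. Their scheme requires an initial state of even parity, and its perturbative derivation restricts $\alpha$. With loss, the fidelity passes through a maximum and then decays. They left the dissipative stabilization of a unique entangled state as an open direction.

Several works address this difficulty. Closest to our setting, Sarlette *et al.* [5] stabilize approximate one- and two-mode cats with composite atom–field interactions and study loss numerically. Parity-selective dissipation was proposed for one mode by Roy *et al.* [6] and has been realized in superconducting circuits [7]. Other constructions use a driven Bose–Hubbard dimer [8], normal-mode dissipation [9], or sets of operators that annihilate the target [10]. General limits on the fidelity of controlled open systems are also known [11,12], but the infidelity bound of Ref. [11] is quadratic in the loss rate at weak loss. To our knowledge, the best attainable fidelity of state (1), as a function of size, coupling and loss, has not been determined.

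We construct a beam with a unique asymptotic state and bound its infidelity at every amplitude. We then prove that, for large cats and weak loss, no reservoir with the same dipole coupling can lower this infidelity by more than a factor $1.83$. We also find the asymptotically exact optimum when the cat is needed at one instant only.

Section II defines the admissible reservoirs and states the results. The beam is constructed in Sec. III, and the results are proved in Sec. IV. Section V discusses their scope.

## II. Master equation and target state

We set $\hbar=1$, take $\alpha>0$, and work in the frame rotating with the free modes. Let $c=(a+b)/\sqrt2$, $d=(a-b)/\sqrt2$ and $\beta=\sqrt2\alpha$. Then $|\psi_\infty\rangle=|C_+\rangle_c|0\rangle_d$, where $|C_\pm\rangle\propto|\beta\rangle\pm|-\beta\rangle$. Both cavity modes decay at rate $\kappa$, so $c$ and $d$ decay independently.

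We call *reservoir* everything other than mode $c$ and its loss channel. The joint state obeys

$$\partial_t\chi=\mathcal L\chi=-i[c^\dagger B(t)+cB^\dagger(t),\chi]+\mathcal R_t\chi+\kappa\mathcal K\chi, \tag{2}$$

with $\mathcal K\chi=2c\chi c^\dagger-\{c^\dagger c,\chi\}$. The term $\mathcal R_t$ stands for arbitrary trace-preserving operations on the reservoir, including instantaneous ones. It covers injection of atoms, classical drives, measurements of the atoms, and memories used for feedback. The only restriction is on the reservoir operator $B$:

$$\|e^{i\varphi}B+e^{-i\varphi}B^\dagger\|\le g\quad\text{for all }\varphi. \tag{3}$$

This implies $\|B\|\le g$. A Jaynes–Cummings atom with coupling $g$ saturates Eq. (3). We assume $0<\kappa\le g$ and a finite initial mean photon number.

Let $\mathcal F(t)$ be the fidelity of the field with $|\psi_\infty\rangle$. The stationary infidelity is

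$$\bar\epsilon=\liminf_{t\to\infty}\frac1t\int_0^t[1-\mathcal F(t')]\,dt'.$$

It includes the times at which an atom is inside the resonator. We write

$$\Gamma=2\kappa\beta^2,\qquad \lambda=\Gamma\beta/g=2\kappa\beta^3/g .$$

A large cat has $\bar n\simeq\beta^2$ photons and loses them at rate $\Gamma$.

The first result concerns the limit

$$\lambda\to0,\qquad \ln(1/\lambda)/\beta\to0, \tag{4}$$

which includes $\beta\propto(g/\kappa)^\mu$ for every $0<\mu<1/3$. In this limit the infimum of $\bar\epsilon$ over all reservoirs satisfies

$$\boxed{[3-o(1)]\,\lambda^{2/3}\le\bar\epsilon_{\rm opt}\le\big[3(\pi/2)^{4/3}+o(1)\big]\lambda^{2/3}.} \tag{5}$$

The upper bound is achieved by the beam of Sec. III, from any initial field.

The second result concerns the supremum $\mathcal F_{\max}$ of $\mathcal F(t)$ over all reservoirs and all times, starting from the vacuum. For $\beta\to\infty$ at any fixed $\lambda$,

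$$\boxed{\mathcal F_{\max}\to\tfrac12\big(1+e^{-4\lambda/3}\big).} \tag{6}$$

The proofs use two elementary facts. First, the quadrature $X=(c+c^\dagger)/2$ satisfies $[c,f(X)]=f'(X)/2$. Hence

$$\mathcal L^\dagger f=(V-\kappa X)f'+\tfrac\kappa4f'',\qquad c^\dagger f+fc=2Xf-\tfrac12f', \tag{7}$$

where $V=i(B^\dagger-B)/2$ commutes with $X$ and $\|V\|\le g/2$. The reservoir thus moves the field at speed at most $g/2$.

Second, let $\mathcal E$ and $\mathcal E^0$ be the propagators with and without loss, for the same controls. Duhamel's formula reads

$$\mathcal E_{t,0}-\mathcal E^0_{t,0}=\kappa\int_0^t\mathcal E^0_{t,t'}\mathcal K\mathcal E_{t',0}\,dt'=\kappa\int_0^t\mathcal E_{t,t'}\mathcal K\mathcal E^0_{t',0}\,dt'. \tag{8}$$

On operators supported on at most $n$ photons, $\|\mathcal KA\|_1\le4n\|A\|_1$. If either evolution stays in that subspace, the two states differ by at most $4\kappa nt$ in trace norm.

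## III. Engineering the dissipative process

Fix integers $N\ge\beta^2$, $M\ge16N$ and $K\ge1$. Let $|\psi\rangle$ be the normalized truncation of $|C_+\rangle$ to at most $N$ photons, and put $P=|\psi\rangle\langle\psi|$ and $Q=1-P$.

Each atom has a level $|s\rangle$ that does not couple to the field, and a transition $\sigma=|{\downarrow}\rangle\langle{\uparrow}|$ that couples equally to both modes. A *pulse* is an interval of evolution under

$$H=g(e^{i\varphi}c^\dagger\sigma+\text{H.c.}).$$

Between pulses, classical fields can rotate the atomic state or optically pump $|{\uparrow}\rangle$ to $|{\downarrow}\rangle$. These operations are taken to be instantaneous. After an atom leaves, the next one enters in $|s\rangle$ after an independent exponential waiting time of mean $1/r$.

Without loss, a pulse of duration $t$ acts as $\exp(-ig\sqrt n\,t\,\sigma_\varphi)$ on the $n$th doublet $\{|n,\downarrow\rangle,|n-1,\uparrow\rangle\}$. Here $\sigma_\varphi$ is a Pauli matrix along an equatorial axis set by $\varphi$. The state $|0,\downarrow\rangle$ and the level $|s\rangle$ are unaffected.

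Let $\mathcal H_M$ be the subspace with at most $M$ photons. We call a sequence *closed* if, with loss included, it maps states on $\mathcal H_M$ to states on $\mathcal H_M$. Closure rests on the trapping condition of the micromaser [13], which was used for lossless qudit control in Refs. [14].

Pulses conserve the excitation number and photon jumps lower it. During a string of pulses, the only way out of $\mathcal H_M$ is therefore the jump-free evolution from $|M,\uparrow\rangle$ to $|M+1,\downarrow\rangle$. Up to a common damping factor, the respective amplitudes obey

$$\dot u=-iGe^{-i\varphi}v,\qquad \dot v=-iGe^{i\varphi}u-\kappa v,\qquad G=g\sqrt{M+1}.$$

With $\Omega=(G^2-\kappa^2/4)^{1/2}\ge g\sqrt M$, the solution is

$$v(t)=e^{-\kappa t/2}\Big[v_0\cos\Omega t-\Big(\frac\kappa2v_0+iGe^{i\varphi}u_0\Big)\frac{\sin\Omega t}\Omega\Big].$$

This has two consequences.

(i) Every pulse of duration $t_*=\pi/\Omega$ is closed.

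(ii) A string of pulses that ends with amplitudes $(u_0,v_0)$ is closed by one further pulse with $Gt\le|v_0/u_0|$. Indeed, choose $\varphi$ so that $ie^{i\varphi}u_0$ has the phase of $v_0$. Then $v(t)$ vanishes when $\tan\Omega t=\Omega|v_0|/(G|u_0|+\kappa|v_0|/2)$.

### A. Realization of the preparation step

There is a closed sequence whose lossless propagator $U$ leaves $|s\rangle$ untouched and maps $|0,\downarrow\rangle$ to $|\psi,\downarrow\rangle$, up to a phase. Its duration is at most

$$t_U=\frac{\pi\sqrt N}g\Big(1+\sqrt{N/M}\Big). \tag{9}$$

We construct $U^\dagger$ by the recursion of Law and Eberly [15], using only pulses of duration $t_*$. Suppose the state has at most $n$ excitations, starting with $n=N$. Rotate its component in doublet $n$ onto $|n-1,\uparrow\rangle$. The state then has at most $n-1$ photons. An atomic rotation turns its $(n-1)$-photon component into $|n-1,\downarrow\rangle$, which leaves at most $n-1$ excitations.

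Each pulse turns the Bloch vector of doublet $n$ by $\vartheta=2g\sqrt n\,t_*\le\pi/2$. As their phases vary, two pulses connect the pole to every point within angle $2\vartheta$ of it. More distant points are first moved along a meridian. Thus $\lceil\pi/\vartheta\rceil$ pulses suffice, and they last at most $\pi/(2g\sqrt n)+t_*$. Summing over $n$ gives Eq. (9).

The sequence for $U$ is obtained by reversing the order, inverting the atomic rotations and shifting each $\varphi$ by $\pi$.

### B. Realization of the reflection about the target

We next implement

$$R=1-2|\psi,\downarrow\rangle\langle\psi,\downarrow|=USU^\dagger,\qquad S=1-2|0,\downarrow\rangle\langle0,\downarrow|.$$

For $S$ we use a result of Low, Yoder and Chuang (Ref. [16], Theorem 2(3)). Let $L$ be odd. Let $A$ be a real odd polynomial of degree at most $L$ with $A(1)=1$, $|A|\le1$ on $[-1,1]$ and $|A|\ge1$ on $[1,\infty)$. Then there are phases for which both diagonal elements of $\prod_{j=1}^Le^{-iy\sigma_{\varphi_j}}$ equal $A(\cos y)$ for all $y$. Related applications to Jaynes–Cummings control appear in Ref. [17].

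Take pulses of duration $\pi/2G$, so that doublet $n$ has $y_n=\frac\pi2\sqrt{n/(M+1)}$. As in fixed-point search [18], choose

$$A(x)=\mathsf T_L(x/\cos y_1)/\mathsf T_L(1/\cos y_1),$$

where $\mathsf T_L$ is the Chebyshev polynomial. Since $1/\cos y_1\ge\cosh y_1$, we have

$$|A(\cos y_n)|\le1/\cosh(Ly_1),\qquad 1\le n\le M+1.$$

Set $\delta=1/(100K^2)$ and take the least odd $L$ with $Ly_1\ge\ln(2/\delta)$. The resulting sequence $W$ lasts $Ly_1/g$. On each of these doublets the Cayley–Hamilton identity gives $W^2+1=2A(\cos y_n)W$, so $\|W^2+1\|\le2\delta$.

We apply $W$ twice, add the closing pulse (ii), and reverse the sign of $|{\downarrow}\rangle$ and $|{\uparrow}\rangle$. Define

$$t_S=(14+4\ln K)/g,\qquad \zeta=2\delta+\kappa t_S,$$

and suppose $\zeta\le1/2$. The sequence $W^2$ lasts at most $t_S-1/g$. The damping term changes the amplitudes by at most $\kappa t_S$, so $|v_0|\le\zeta$ and $|u_0|\ge1-\zeta$. The closing pulse therefore has $Gt\le2\zeta$.

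The whole block is closed and lasts at most $t_S$. Its lossless propagator differs from $S$ on $\mathcal H_M$ by at most $2\delta+2\zeta\le3\zeta$. It agrees with $S$ exactly on $|0,\downarrow\rangle$ and on the level $|s\rangle$.

### C. The sequence applied to each atom

Let $D$ be the rotation by $\theta=\pi/4K$ in the plane of $|s\rangle$ and $|{\downarrow}\rangle$, with $D|s\rangle=\cos\theta|s\rangle+\sin\theta|{\downarrow}\rangle$. Every atom undergoes three stages.

1. **Check.** Apply $K$ rounds of $DRD$.
2. **Empty.** For $n=M,\dots,1$, pump optically and then apply a pulse of duration $\pi/(2g\sqrt n)$. Pump once more at the end.
3. **Prepare.** Apply $U$.

Stage 2 is closed, because at most $M$ excitations are present after the first pumping. After padding with idle time, a round lasts $\tau$ and a crossing lasts $T$, where

$$\tau=2t_U+t_S,\qquad T=K\tau+\pi\sqrt M/g+t_U. \tag{10}$$

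Consider the ideal crossing, with no loss and with exact $S$. If the field is $|\psi\rangle$, then $R$ is a reflection in the plane of $|s\rangle$ and $|{\downarrow}\rangle$. Hence $DRD=R$ on that plane, and $|\psi,s\rangle$ is unchanged. If the field is orthogonal to $|\psi\rangle$, then $R$ acts trivially and the rotations add up to $2K\theta=\pi/2$. The atom ends in $|{\downarrow}\rangle$.

In the latter case each step of stage 2 lowers the maximal photon number by one, until the state is $|0,\downarrow\rangle$. Stage 3 then creates $|\psi\rangle$. One ideal atom therefore maps every field state on $\mathcal H_M$ to $P$.

We now replace the actual blocks by the ideal ones, one at a time. Each actual block starts in $\mathcal H_M$ and involves at most $M+1$ photons. By Eq. (8) and contractivity of the trace norm, the total error is at most

$$4\kappa(M+1)T+6K\zeta\le\eta,\qquad \eta\equiv5\kappa MT+\frac1{8K}. \tag{11}$$

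We assume $\eta\le1/2$ from now on, which also ensures $\zeta\le1/2$. The same error bound applies to the remainder of a crossing, started at any time in $\mathcal H_M$ with the atom in $|s\rangle$.

### D. Discussion

The check is a Grover-type iteration [19], arranged so that the target is only weakly disturbed. This use of small amplitudes is related to interaction-free measurement [20] and to Las Vegas query complexity [21].

For input $|\psi\rangle$, the actual sequence without loss produces at every instant of the check the state

$$\cos\theta\,|\psi,s\rangle+\sin\theta\,|\phi(t)\rangle. \tag{12}$$

Here $|\phi(t)\rangle$ is normalized, has at most $N$ photons and has no $|s\rangle$ component. After the check the state is exactly $|\psi,s\rangle$.

The exponent in Eq. (5) can now be anticipated. The check costs an infidelity of order $K^{-2}$, while uncorrected losses cost $\Gamma T\sim\lambda K$. The two balance at $\lambda^{2/3}$. If instead each atom took the entire field away from the target for a time of order $\beta/g$, the same estimate would give $r\beta/g+\Gamma/r\ge2\lambda^{1/2}$.

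## IV. Results

### A. Asymptotic state

*If $\eta\le1/2$, the field left by successive atoms, averaged over waiting times, converges to a unique state from every initial state. Moreover,*

$$\bar\epsilon\le\Big(\frac\pi{4K}\Big)^2+6\kappa N\Big(T+\frac1r\Big)+\sqrt2\,e^{-(\sqrt N-\beta)^2/2}. \tag{13}$$

Mode $d$ is uncoupled and decays to the vacuum, so we consider mode $c$. A cycle consists of a waiting time followed by a crossing. Let $\mathcal M$ be its channel, averaged over the waiting time. By Eq. (11), $\|\mathcal M\rho-P\|_1\le\eta$ for every state on $\mathcal H_M$. Splitting $\rho-\rho'$ into positive and negative parts gives

$$\|\mathcal M(\rho-\rho')\|_1\le\eta\|\rho-\rho'\|_1. \tag{14}$$

Thus $\mathcal M$ has a unique fixed point $\rho_*$ on $\mathcal H_M$, and it is approached geometrically.

For a general initial state, Eq. (2) gives $\partial_t\langle n\rangle\le2g\sqrt{\langle n\rangle}-2\kappa\langle n\rangle$, where $n=c^\dagger c$. Hence $\langle n\rangle$ stays below some $n_0$. By closure, the population outside $\mathcal H_M$ cannot increase from one cycle to the next.

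Suppose this population stayed above $p>0$. By Markov's inequality, a weight of at least $p/2$ would lie in $M<n\le2n_0/p$. A waiting time $t$ empties each of these Fock states with probability at least $(1-e^{-2\kappa t})^{2n_0/p}$. The outside population would then fall by a fixed amount in every cycle, which is impossible. It therefore tends to zero, and the state converges to $\rho_*$.

Equations (8) and (12) give $\|\mathcal MP-P\|_1\le4\kappa N(T+1/r)$. With Eq. (14),

$$\|\rho_*-P\|_1\le8\kappa N(T+1/r). \tag{15}$$

At time $t$ of a stationary cycle, the population of $Q$ is at most

$$\theta^2+2\kappa Nt+\tfrac12\|\rho_*-P\|_1.$$

The long-time average of the age $t$ of the current cycle is

$$\frac{T^2+2T/r+2/r^2}{2(T+1/r)}\le T+\frac1r. \tag{16}$$

This yields the first two terms of Eq. (13).

Finally, replacing $|\psi\rangle$ by $|C_+\rangle$ changes any fidelity by at most the square root of the discarded weight. The photon distribution of $|C_+\rangle$ is at most twice a Poisson distribution of mean $\beta^2$. The Chernoff bound limits the discarded weight to $2e^{-(\sqrt N-\beta)^2}$, which gives the last term.

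### B. Stationary fidelity of the beam

To prove the upper bound in Eq. (5), choose

$$K=\Big\lceil\Big(\frac\pi{16\lambda}\Big)^{1/3}\Big\rceil,\quad N=\big\lceil(\beta+\sqrt\beta)^2\big\rceil,\quad M=16N\lceil\sqrt K\rceil,\quad r=\frac1\tau.$$

In the limit (4) we have $\tau\sim2\pi\beta/g$, $T\sim K\tau$ and $\eta=O(\lambda^{1/3})$. Also $\Gamma T\sim2\pi\lambda K\sim2\theta^2$. The truncation error is $O(e^{-\beta/2})$, which is smaller than every power of $\lambda$.

First start a cycle in $P$, and let $\chi_0(t)$ be the lossless state. Let $P'$ project onto $c|\psi\rangle$. This vector is odd and hence orthogonal to $|\psi\rangle$. The photon number of $|\psi\rangle$ has mean $\sim\beta^2$ and standard deviation $O(\beta)$. Together with Eq. (12) this gives, uniformly in $t$ and in trace norm,

$$\kappa\mathcal K\chi_0(t)=\Gamma(P'-P)\otimes|s\rangle\langle s|+o(\Gamma).$$

We insert this in the second form of Eq. (8) and drop the negative term:

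$$\operatorname{Tr}Q\chi(t)\le\operatorname{Tr}Q\chi_0(t)+\Gamma\int_0^t\operatorname{Tr}\big[Q\,\mathcal E_{t,t'}(P'\otimes|s\rangle\langle s|)\big]dt'+o(\Gamma t). \tag{17}$$

The right side is at most $\theta^2+[1+o(1)]\Gamma t$.

At the end of the cycle the first term vanishes and the integral can be evaluated. If $t'$ lies in round $k$, the remaining rotations add up to $(2K-2k+1)\theta$. The component that reaches $|{\downarrow}\rangle$ is repaired. The integrand is therefore $\cos^2[(2K-2k+1)\theta]$, up to an error $\eta$.

The angles for $k$ and $K+1-k$ sum to $\pi/2$, so the mean of the squared cosines is $1/2$. The rest of the cycle has mean duration $o(T)$. Thus $\operatorname{Tr}Q\mathcal MP\le[\frac12+o(1)]\Gamma T$. Equations (14) and (15) give $\|\rho_*-\mathcal MP\|_1=o(\Gamma T)$, and hence

$$\operatorname{Tr}Q\rho_*\le[\tfrac12+o(1)]\,\Gamma T. \tag{18}$$

Now start the cycle in $\rho_*$. Let $E_t$ be the Heisenberg image of $Q$ at time $t$, viewed as an operator on the initial field. It satisfies $0\le E_t\le1$ and $E_t-QE_tQ=PE_t+QE_tP$. Therefore

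$$\operatorname{Tr}E_t\rho_*\le\operatorname{Tr}E_tP+\operatorname{Tr}Q\rho_*+2\sqrt{\operatorname{Tr}E_tP}\;\|\rho_*-P\|_1.$$

By Eqs. (15) and (17), the last term averages to $o(\Gamma T)$. By Eq. (16), the mean age is $\sim T/2$. We conclude that

$$\bar\epsilon\le\theta^2+[1+o(1)]\Gamma T=\big[3(\pi/2)^{4/3}+o(1)\big]\lambda^{2/3}.$$

### C. Limit on the stationary fidelity of any reservoir

We now prove the lower bound in Eq. (5). The leaking field carries information about the sign of $X$. A nearly pure cat cannot remain correlated with this information, and the reservoir can remove the correlation only through population away from the two peaks. To quantify this, we direct the lost photons onto a fictitious two-level probe by a cascaded coupling [22].

Let $q$ be the lowering operator of the probe, $n_q=q^\dagger q$ and $q_x=q+q^\dagger$. Replace $\kappa\mathcal K\chi$ by $J\chi J^\dagger-\frac12\{J^\dagger J,\chi\}$ with $J=\sqrt{2\kappa}\,c-\sqrt\gamma\,q$, and add the Hamiltonian $i\sqrt{\kappa\gamma/2}\,(q^\dagger c-c^\dagger q)$. For an operator $A$ of the original system and a probe operator $Z$,

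$$\begin{aligned}\partial_t\langle AZ\rangle={}&\langle(\mathcal L^\dagger A)Z\rangle+\gamma\big\langle A\big(q^\dagger Zq-\tfrac12\{n_q,Z\}\big)\big\rangle\\&+\sqrt{2\kappa\gamma}\,\big\langle c^\dagger A[q,Z]+Ac[Z,q^\dagger]\big\rangle.\end{aligned}\tag{19}$$

Taking $Z=1$ shows that the original dynamics are unchanged. We choose $\gamma=\lambda^{1/3}g/\beta$, so that $\sqrt{\Gamma\gamma}=\lambda^{2/3}g/\beta$.

In the rest of this subsection, brackets include a long-time average along a sequence of times that realizes $\bar\epsilon$. We pass to a subsequence on which the averages below converge. For bounded observables the left side of Eq. (19) then vanishes. All error terms are uniform over reservoirs.

Let $p_1$ be the population of $|C_-\rangle$ and $p_2$ the population outside the span of $|C_\pm\rangle$. Then $p_1+p_2\le\bar\epsilon$. We may assume $\bar\epsilon\le3\lambda^{2/3}$, since otherwise there is nothing to prove.

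Let $\Pi_X$ project onto $\big||X|-\beta\big|>\sqrt\beta$, and let $\Pi_n$ project onto $n>2\beta^2-1$. On the span of $|C_\pm\rangle$ both have norm $O(e^{-\beta})$. The triangle inequality gives

$$\langle\Pi_X\rangle,\ \langle\Pi_n\rangle\le\big[\sqrt{p_2}+O(e^{-\beta})\big]^2=p_2+o(\lambda). \tag{20}$$

*The probe is rarely excited.* Let $h(n)$ equal 1 for $n\le2\beta^2$, equal 0 for $n\ge3\beta^2$, and be linear in between. Then $\|[c,h]\|=O(1/\beta)$, $\|\mathcal K^\dagger h\|=O(1)$ and $\|hc\|=O(\beta)$. The operator $\mathcal L^\dagger h=\Pi_n(\mathcal L^\dagger h)\Pi_n$ therefore has norm $O(g/\beta)$. Equation (19) with $A=h$ and $Z=n_q$ gives

$$\gamma\langle hn_q\rangle=\langle(\mathcal L^\dagger h)n_q\rangle+2\sqrt{2\kappa\gamma}\,\operatorname{Re}\langle hcq^\dagger\rangle=O(\lambda^{2/3}g/\beta).$$

Since $1-h\le\Pi_n$, it follows that $\langle n_q\rangle=O(\lambda^{1/3})$.

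*Balance of the correlation.* Choose a smooth odd function $f$ with $|f|\le1$, equal to 1 for $|x-\beta|\le\sqrt\beta$ and to 0 for $|x|\ge3\beta$. Rounding the corners of a trapezoid achieves $|f'|\le[1+o(1)]/\beta$ and $|f''|=O(1/\beta)$. Equations (7) and (19), with $A=f(X)$ and $Z=q_x$, give

$$\sqrt{2\kappa\gamma}\,\big\langle(2Xf-\tfrac12f')(1-2n_q)\big\rangle=\frac\gamma2\langle fq_x\rangle-\langle(\mathcal L^\dagger f)q_x\rangle. \tag{21}$$

The operator $2Xf-f'/2$ has norm $O(\beta)$, and it equals $2|X|=2\beta+O(\sqrt\beta)$ outside the range of $\Pi_X$. Since $\langle\Pi_X\rangle$ and $\langle n_q\rangle$ tend to zero, the left side of Eq. (21) is $[2+o(1)]\sqrt{\Gamma\gamma}$.

Next, $f|C_+\rangle=|C_-\rangle+O(e^{-\beta})$ and $\langle C_+|f|C_+\rangle=0$. We decompose $f$ into blocks with respect to $|C_+\rangle$ and its complement. The Cauchy–Schwarz inequality then gives

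$$|\langle fq_x\rangle|\le2\sqrt{p_1}+p_1+p_2+O(e^{-\beta}).$$

Finally, Eq. (7) shows that $\mathcal L^\dagger f=\Pi_X(\mathcal L^\dagger f)\Pi_X$ has norm at most $[1+o(1)]g/2\beta$. We insert these estimates and Eq. (20) in Eq. (21), and divide by $g/\beta$:

$$[2-o(1)]\lambda^{2/3}\le\lambda^{1/3}\sqrt{p_1}+\frac{p_2}2\le\frac{\lambda^{2/3}+p_1+p_2}2.$$

Hence $\bar\epsilon\ge[3-o(1)]\lambda^{2/3}$. This completes the proof of Eq. (5).

### D. Highest fidelity at a single instant

Let $\Phi$ be the standard normal distribution function, and define

$$C(z)=\sqrt{\frac2\pi}\int_{-\infty}^{\infty}\frac{e^{-2x^2}}{\Phi(x+z)}\,dx.$$

This function is finite and decreases to 1 as $z\to\infty$.

*For every reservoir and every $0<x_1\le\min(\beta,g/8\kappa)$,*

$$\mathcal F(t)\le\frac12+\frac12C(\beta-x_1)\,e^{-\Lambda},\qquad\Lambda=\frac{8\kappa x_1^3}{3(g+34\kappa x_1)}. \tag{22}$$

*This holds for $t\ge2\beta/g$ from any initial state, and for all $t$ from the vacuum.*

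Put $\nu=g/2+17\kappa x_1$ and $t_1=x_1/\nu\le2\beta/g$. It suffices to prove the bound at time $t_1$ for an arbitrary joint state at time zero. The statement for the vacuum follows because it can be extended to earlier times with $B=0$.

We unravel the loss by fictitious homodyne detection of $X$ [23]. The conditional state $\chi_Y$ and the record $Y$ satisfy

$$d\chi_Y=\mathcal L\chi_Y\,dt+\sqrt{2\kappa}\,\big(c\chi_Y+\chi_Yc^\dagger-2\langle X\rangle_Y\chi_Y\big)d\mathsf W,$$

$$dY=\sqrt{8\kappa}\,\langle X\rangle_Y\,dt+d\mathsf W,$$

with $\mathsf W$ a Wiener process. Let $\xi=\nu t$, $\ell=\sqrt{8\kappa}\int_0^t\xi\,dY$ and $\chi_\pm=\mathbb E[e^{\mp\ell}\chi_Y]$. These operators are positive, and Itô's rule gives

$$\partial_t\chi_\pm=\mathcal L\chi_\pm\mp4\kappa\xi(c\chi_\pm+\chi_\pm c^\dagger)+4\kappa\xi^2\chi_\pm. \tag{23}$$

We test $\chi_+$ against the moving step

$$f_t(x)=\Phi\Big(\frac{x-\xi}w\Big),\qquad w^2=\frac54e^{2\kappa(t_1-t)}-\frac14.$$

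Since $\kappa t_1\le1/4$, we have $1\le w^2\le2$. Moreover, $\dot w/w=-\kappa-\kappa/4w^2$ and $f_t''=-(x-\xi)f_t'/w^2$. With these relations, Eqs. (7) and (23) give

$$\partial_t\operatorname{Tr}f_t\chi_+=\operatorname{Tr}\Big\{\big[(V-\nu+\kappa\xi)f_t'-8\kappa\xi(X-\xi)f_t-4\kappa\xi^2f_t\big]\chi_+\Big\}.$$

The Gaussian tail inequality $-z\Phi(z)\le\Phi'(z)$ implies $-(X-\xi)f_t\le w^2f_t'$. The first two terms in the square bracket are thus bounded above by

$$[g/2-\nu+\kappa\xi(1+8w^2)]f_t'\le0.$$

Consequently $\operatorname{Tr}f_t\chi_+$ decreases at least by the factor $\exp(-4\kappa\int_0^{t_1}\xi^2dt)=e^{-\Lambda}$. The same argument applies to $f_t(-X)$ and $\chi_-$. Since $f_0(X)+f_0(-X)=1$, at time $t_1$ we have

$$\operatorname{Tr}f_{t_1}(X)\chi_++\operatorname{Tr}f_{t_1}(-X)\chi_-\le e^{-\Lambda}. \tag{24}$$

Let $\rho_Y$ be the conditional state of mode $c$ at $t_1$, and let $\rho=\mathbb E\rho_Y$. Positivity gives

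$$2|\langle\beta|\rho_Y|-\beta\rangle|\le e^{-\ell}\langle\beta|\rho_Y|\beta\rangle+e^{\ell}\langle-\beta|\rho_Y|-\beta\rangle.$$

Since $\langle\beta|f_{t_1}(X)^{-1}|\beta\rangle=C(\beta-x_1)$, the Cauchy–Schwarz inequality gives

$$|\pm\beta\rangle\langle\pm\beta|\le C(\beta-x_1)f_{t_1}(\pm X).$$

Averaging over $Y$ and using Eq. (24), we obtain $2|\langle\beta|\rho|-\beta\rangle|\le C(\beta-x_1)e^{-\Lambda}$. The operator $|\beta\rangle\langle\beta|+|-\beta\rangle\langle-\beta|$ has norm $1+e^{-2\beta^2}$, so the two diagonal terms contribute at most $1/2$ to $\langle C_+|\rho|C_+\rangle$. This proves Eq. (22). The choice $x_1=\beta-\sqrt\beta$ gives the upper bound in Eq. (6).

The bound is attained by a known method: a conditional displacement [24] followed by a short disentangling pulse [25]. Start with the vacuum and an atom in $(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$, and take $B=ig\sigma_z/2$, which satisfies Eq. (3). The two branches remain coherent states, with amplitudes $\pm x(t)$, where $x(t)=g(1-e^{-\kappa t})/2\kappa$. Loss multiplies their coherence by $\exp(-4\kappa\int x^2dt)$.

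The amplitude reaches $\beta$ at $t\sim2\beta/g$, and this factor then tends to $e^{-4\lambda/3}$. The joint state is a mixture of $(|\beta,\uparrow\rangle\pm|-\beta,\downarrow\rangle)/\sqrt2$ with limiting weights $(1\pm e^{-4\lambda/3})/2$.

Now take $B=g\sigma_y/2$ for a time $\pi/(4g\beta)$. The lossless propagator $\exp(-i\pi X\sigma_y/4\beta)$ brings the atom to $(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$ on both branches, with an error $O(1/\beta)$ in the state vector. Loss during this pulse contributes $O(\lambda/\beta^2)$. The fidelity therefore tends to $(1+e^{-4\lambda/3})/2$, which proves Eq. (6).

## V. Concluding remarks

A beam of identical atoms has been constructed that stabilizes both the amplitude and the parity of an entangled cat state. It uses no detection, and its asymptotic state does not depend on the initial field. In the limit (4), its stationary infidelity is within a factor $(\pi/2)^{4/3}<1.83$ of the optimum over all reservoirs with the same coupling. The exact prefactor in Eq. (5) remains open.

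The results also fix the attainable size. Prescribe any fidelity strictly between $1/2$ and $1$, and let $g/\kappa\to\infty$. By Eq. (13), the beam maintains this fidelity when $K$ is a large enough constant and $\lambda$ a small enough constant. By Eq. (22), with $x_1=\min(\beta,g/8\kappa)$, no reservoir reaches it even momentarily unless $\lambda$ stays bounded. The largest photon number is therefore of order $(g/\kappa)^{2/3}$. Everything extends to $|\alpha\rangle^{\otimes m}+|-\alpha\rangle^{\otimes m}$, with $\beta=\sqrt m\,\alpha$ and $g$ the coupling to the symmetric mode.

The construction assumes zero temperature, no uncontrolled atomic decay, and fast, accurate atomic operations. It uses many pulses, and we have not analysed errors in them. A dense beam is needed only for the prefactor: by Eq. (13), any fixed value of $rT$ retains the exponent $2/3$. The limits we derived do not cover postselection, detection of the lost photons, or field nonlinearities that do not arise from a bounded dipole coupling.
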